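# Square-section braid groups with three or more holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarado-Garduño and González determined the fundamental group of the space of $n=pq-2$ unlabelled hard unit squares in a $p\times q$ rectangle, for $p,q\ge3$. We determine it for every smaller $n$. On every board other than $3\times3$, it is Artin's braid group $B_n$ when there are at least four holes, and a non-split central extension of $B_n$ by $\mathbb Z/2$ when there are exactly three. On the $3\times3$ board, the space is homotopy equivalent to the complement of the $(n-1,n)$ torus knot. We also decide which of these spaces are aspherical and which of these groups are right-angled Artin groups, including the two-hole case.

## 1. Introduction

Let $\mathrm C(n,p\times q)$ be the space of $n$ labelled, non-overlapping, axis-parallel unit squares in a $p\times q$ rectangle. Let $\mathrm{UC}(n,p\times q)$ be its unlabelled quotient, and put $B_n(p\times q)=\pi_1\mathrm{UC}(n,p\times q)$. We call $k=pq-n$ the number of *holes*. Replacing squares by their centres gives a homomorphism to Artin's braid group,
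$$\rho\colon B_n(p\times q)\to B_n .$$

### Previous results

For $p\ge q\ge3$ the following is known.

- For $n\le q$, the space is homotopy equivalent to the configuration space of points in the plane [Pl]. For $n\le p$, the map $\rho$ is an isomorphism, by comparison with the infinite strip ([AKM]; see [AGK, §1]).
- For $k=1$, the space is homotopy equivalent to a wedge of circles [AGK].
- For $k=2$, the space is aspherical. Alvarado-Garduño and González give a minimal presentation whose relators are commutators [AG, Theorem 2.2]. For $q=3$ they show that the group is a right-angled Artin group (RAAG) if $p\le5$, and an HNN extension of a RAAG if $p\ge5$ [AG, Examples 2.4, Theorem 2.5].
- For $k\ge3$, Pham, Wawrykow and Zweiback prove that $\rho$ is an isomorphism on abelianizations. They conjecture that $B_n(p\times q)\cong B_n$ for $k\ge6$ [PWZ].
- For $k\ge6$, González, Kahle and Wawrykow prove that $H_1\mathrm C(n,p\times q)\cong\mathbb Z^{\binom n2}$ [GKW].

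### New results

For $n\ge4$, let $\widetilde B_n$ have generators $s_1,\dots,s_{n-1},z$ and relations
$$z^2=1,\qquad zs_i=s_iz,\qquad s_is_{i+1}s_i=s_{i+1}s_is_{i+1},\qquad s_is_j=z\,s_js_i\quad(|i-j|\ge2).$$
This is the pull-back to $B_n$ of a Schur double cover of the symmetric group.

**Theorem A.** *Let $p\ge q\ge3$, $n\ge2$ and $k=pq-n\ge3$.*

1. *If $(p,q)\ne(3,3)$ and $k\ge4$, then $\rho$ is an isomorphism.*
2. *If $(p,q)\ne(3,3)$ and $k=3$, then $\rho$ is onto with kernel of order two, and $B_n(p\times q)\cong\widetilde B_n$.*
3. *If $p=q=3$, then $\mathrm{UC}(n,3\times3)$ is aspherical with fundamental group $\langle\delta,\varepsilon\mid\delta^n=\varepsilon^{n-1}\rangle$. It is therefore homotopy equivalent to the complement of the $(n-1,n)$ torus knot. Here $\rho$ is an isomorphism exactly when $n\le3$.*

Together with [AG] and [AGK], this determines $B_n(p\times q)$ for all $n$ and all $p,q\ge3$. It proves the conjecture of [PWZ], and shows that the exact threshold is four holes on every board but one.

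**Corollary B.** *Under the same hypotheses, let $P_n$ be the pure braid group. If $(p,q)\ne(3,3)$, then $\pi_1\mathrm C(n,p\times q)$ is $P_n$ for $k\ge4$ and $P_n\times\mathbb Z/2$ for $k=3$. In particular, three holes produce torsion:*
$$H_1\mathrm C(n,p\times q)\cong\mathbb Z^{\binom n2}\oplus\mathbb Z/2\qquad(n=pq-3).$$
*Moreover, $\mathrm C(n,3\times3)\simeq S^1\times\bigvee_rS^1$ with $r=11,67,457$ for $n=4,5,6$.*

**Corollary C.** *For $p\ge q\ge3$ and $1\le n\le pq$, the space $\mathrm{UC}(n,p\times q)$ is aspherical if and only if $n\le q$, or $n\ge pq-2$, or $p=q=3$.*

The last result sharpens the two-hole theorems of [AG]. Failure of the RAAG property was expected there and in [AGK], but not proved.

**Theorem D.** *Let $p\ge q\ge3$. The group $B_{pq-2}(p\times q)$ is a RAAG if and only if $q=3$ and $p\le5$. For $3\le n\le pq-3$, the group $B_n(p\times q)$ has no presentation whose relators are all commutators, so it is not a RAAG.*

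We compute the $3\times3$ and $4\times3$ boards directly (§4) and then add one column at a time (§5). A Stiefel–Whitney class shows that the central element survives when $k=3$ (§3).

We use standard facts about $B_n$ [KT]: Artin's presentation on $\sigma_1,\dots,\sigma_{n-1}$; that $\mathrm{UConf}_n(\mathbb R^2)$ is a $K(B_n,1)$; and that $B_n$ is torsion-free and Hopfian. We also use that any pair of half-twists about disjoint arcs is simultaneously conjugate to $(\sigma_1,\sigma_3)$. Paths are composed from left to right.

## 2. The cube complex and generators

Let $P$ be $[1,p]\times[1,q]$ with its standard square cell structure. We call its cells *sites*, *bonds* and *faces*. In this section we do not assume $p\ge q$.

For a subcomplex $K\subset P$, let $X_n(K)$ be the cube complex whose cells are the sets of $n$ pairwise disjoint closed cells of $K$. Its points are configurations of $n$ *particles*. By [ABKMS, Theorem 3.5], $X=X_n(P)$ is a deformation retract of $\mathrm{UC}(n,p\times q)$, the particles being the translated centres of the squares. Put $G=\pi_1X$.

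We use three standard facts (see [Ab], [AGK]). In each, $m$ is at most the number of sites of $K$.

- If $K$ is connected, then $X_m(K)$ is connected.
- If $K$ is a path, then $X_m(K)$ is contractible.
- If $K$ is a cycle of length $L$ and $1\le m\le L-1$, then $X_m(K)\simeq S^1$.

An edge of $X$ is a *move*: one particle crosses a bond while the others stay on sites. There are two kinds of 2-cells. In a *commutation square*, two particles cross disjoint bonds. In a *face cell*, one particle ranges over a face.

For a bond $e$, write $K-e$ for the subcomplex of cells of $K$ disjoint from $e$. A move over $e$ has $k-1$ empty sites off $e$, which we call its *idle holes*.

If $T$ is a Hamiltonian path in $P$, then $X_n(T)$ is contractible and contains every vertex of $X$. We use it as a base point. Each oriented move is then an element of $G$, these elements generate $G$, and moves along $T$ are trivial. We repeatedly use two observations:

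- If three sides of a 2-cell lie in a subgroup, so does the fourth.
- A move over $e$ is unchanged in $G$ when the other particles slide along $T-e$.

Unless stated otherwise, $T$ is the *snake*, as in [AGK]: it runs up column 1, down column 2, and so on. Number the sites and the particles along it. Then $\sigma_j$ is the half-twist about the arc of $T$ between particles $j$ and $j+1$.

Fix a block of consecutive columns and a configuration outside it. The moves within the block generate a *block subgroup* of $G$, which is an image of the group of the smaller board. On that group, $\rho$ is the map $\rho$ of the smaller board followed by the standard inclusion of a braid group on consecutive strands.

**Lemma 2.1.** *If $p\ge2$, $q\ge3$ and $k\ge2$, then $\rho$ is onto.*

*Proof.* Fix $1\le j\le n-1$. It suffices to place particles $j$ and $j+1$ on a vertical side of a face whose other two sites are empty. Exchanging them around that face then gives $\sigma_j^{\pm1}$.

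If $q\nmid j$ and $j<(p-1)q$, fill sites $1,\dots,j+1$ and leave empty the right-hand neighbours of sites $j$ and $j+1$. Otherwise, sites $j+2$ and $j+3$ lie in one column, which is not the first. In that case fill sites $1,\dots,j+3$, except for the left-hand neighbours of these two. In both cases the remaining $n-j-1$ particles fit on the $pq-j-3$ available later sites. ∎

**Lemma 2.2.** *If $p,q\ge3$ and $k\ge q+3$, then $B_n((p-1)\times q)\to B_n(p\times q)$ is onto.*

*Proof.* Here we use a different Hamiltonian path $c_1,\dots,c_{pq}$. It zigzags through the first two columns row by row, ending at $(2,q)$, and then runs down column 3, up column 4, and so on. Let $K_m$ be the full subcomplex on $c_1,\dots,c_m$.

In $K_m$, the site $c_m$ lies on the bond $c_{m-1}c_m$ and on at most one other bond $e$. If $e$ exists, these two bonds lie on a face $F$ of $K_m$, and $K_m-e$ is connected.

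We claim that $\pi_1X_n(K_{m-1})\to\pi_1X_n(K_m)$ is onto whenever $n\le m-3$. The lemma follows by applying this to each site of the last column.

We induct on $n$, the case $n=0$ being trivial. Let $H$ be the image. There are four kinds of moves.

(a) Moves during which $c_m$ stays empty lie in $H$.

(b) Consider a move with a stationary particle at $c_m$. By induction it is a product of moves in $X_{n-1}(K_{m-2})\times\{c_m\}$. In each factor we may slide the stationary particle to $c_{m-1}$. So the move lies in $H$.

(c) Moves over $c_{m-1}c_m$ are trivial.

(d) Since $K_m-e$ is connected, any two moves over $e$ are joined by a chain of commutation squares whose other sides have types (a) and (b). So it suffices to find one in $H$. Since $n-1\le m-4$, there is a face cell over $F$. One of its sides is a move over $e$, and the other three have types (a) and (c). ∎

**Lemma 2.3.** *Let $p\ge4$, $q\ge3$ and $1\le k\le q+2$. Let $G_1$ be the block subgroup with the last column full, and $G_2$ the block subgroup with the first column full. Then $G=\langle G_1,G_2\rangle$.*

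*Proof.* Put $H=\langle G_1,G_2\rangle$. Vertical moves are trivial, so consider a move over a bond $e$ between columns $i$ and $i+1$. It has at most $q+1$ idle holes.

Suppose $i=1$. The last component of $T-e$ contains columns $3,\dots,p$. It also contains the site $(2,1)$, unless $e$ is the bottom bond. We can therefore slide all idle holes out of column $p$, which puts the move in $G_1$. The only exception occurs when $p=4$, $e$ is the bottom bond, and columns 3 and 4 contain $q+1$ idle holes.

In the exceptional case, let $f$ be the bond from $(2,2)$ to $(3,2)$, and slide a hole to $(3,2)$. Our move is now a side of a commutation square over $e$ and $f$. The opposite side has only $q$ holes in columns 3 and 4, so it lies in $G_1$. Each of the two moves over $f$ has a single idle hole in the first two columns, at $(2,1)$ or at $(1,1)$. In the latter case the hole slides along $T-f$ to $(2,q)$. So both moves over $f$ lie in $G_2$, and our move lies in $H$.

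The case $i=p-1$ is symmetric.

Suppose $2\le i\le p-2$. Either the first two columns or the last two contain at most $(q+1)/2\le q-1$ idle holes; say the first two. The part of these two columns disjoint from $e$ is connected, and has at least $q-1$ sites in column 2. So we can fill column 1 by moves inside this part. This joins our move to a move in $G_2$ by a chain of commutation squares. The other sides of these squares are vertical or have $i=1$, so they lie in $H$. ∎

## 3. An obstruction for three holes

Let $E_n$ be the vector bundle over $\mathrm{UConf}_n(\mathbb R^2)$ whose fibre has the points of the configuration as a basis. For $n\ge4$, consider the torus given by two disjoint half-twists. On it, $E_n$ has total Stiefel–Whitney class $(1+a)(1+b)$, where $a,b$ is the standard basis of $H^1(\,\cdot\,;\mathbb F_2)$. Hence
$$0\ne w_2(E_n)\in H^2(B_n;\mathbb F_2)\qquad(n\ge4).\tag{1}$$

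**Proposition 3.1.** *If $k=3$ and $n\ge4$, then $\rho$ has no homomorphic section.*

*Proof.* We use $\mathbb F_2$ coefficients. A section would make $H^2(B_n)\to H^2(G)$ injective, and $H^2(G)\to H^2(X)$ is always injective. By (1), it suffices to prove that $w_2(E_n)$ vanishes on $X$.

Let $\Gamma$ be the 1-skeleton of $P$, and put $X'=X_n(\Gamma)$. Since $k=3$, the complex $X$ is obtained from $X'$ by attaching exactly one face cell for each face of $P$.

Particle–hole duality (compare [AGK]) gives a continuous map $h\colon X'\to\mathrm{UConf}_3(\mathbb R^2)$ recording the holes. Explicitly, a particle at $(1-t)u+tv$ in the interior of a bond $uv$ is accompanied by a hole at $tu+(1-t)v$. The other holes are the empty sites off all such bonds.

Let $\chi=\pm1$ be the checkerboard colouring of the sites, and let $(\mathbf e_u)$ be the standard basis of $\mathbb R^{pq}$, indexed by sites. Assign $\mathbf e_u$ to a particle at $u$ and $\chi(u)\mathbf e_u$ to a hole at $u$, and interpolate linearly along bonds. A particle and a hole on the same bond receive the vectors
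$$(1-t)\mathbf e_u+t\mathbf e_v\qquad\text{and}\qquad\chi(u)\big(t\mathbf e_u-(1-t)\mathbf e_v\big).$$
These are nonzero and orthogonal. All other pairs of vectors have disjoint supports. Thus $E_n\oplus h^*E_3$ is trivial over $X'$, and
$$w_2(E_n)|_{X'}=h^*\big(w_2(E_3)+w_1(E_3)^2\big).$$
This is zero because $B_3$ is the trefoil group, so $H^2(B_3)=0$.

It follows that $w_2(E_n)|_X$ is represented by a cellular cochain supported on the face cells. View this cochain as a function on the faces of $P$. As $P$ is contractible, it is the coboundary of a function $\phi$ on the bonds. Give each move the value of $\phi$ on its bond. The coboundary of this 1-cochain on $X$ vanishes on commutation squares and takes the required values on face cells. So $w_2(E_n)|_X=0$. ∎

**Corollary 3.2.** *Suppose $p,q\ge3$, $k=3$ and $|\ker\rho|\le2$. Then $|\ker\rho|=2$ and $G\cong\widetilde B_n$, with $\rho(s_i)=\sigma_i$.*

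*Proof.* By Lemma 2.1 and Proposition 3.1, $\ker\rho=\{1,z\}$ with $z\ne1$, and $z$ is necessarily central. Choose lifts $s_i$ of $\sigma_i$. Replacing $s_2,s_3,\dots$ in turn by their products with $z$ where needed, we arrange that $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$.

For $|i-j|\ge2$, the commutator $[s_i,s_j]\in\{1,z\}$ is independent of $i$ and $j$, because the pairs $(\sigma_i,\sigma_j)$ are simultaneously conjugate. It must be $z$, since $\rho$ has no section. So $\widetilde B_n$ maps onto $G$. This map is bijective on $\langle z\rangle$ and on the quotients by $\langle z\rangle$, hence is an isomorphism. ∎

## 4. The two smallest boards

### 4.1. Particles on the boundary

Let $q=3$, $p\in\{3,4\}$ and $p-1\le n\le3p-3$. Identify the boundary cycle $\partial P$ with $\mathbb R/L\mathbb Z$, where $L=2p+2$.

For a set $I$ of interior sites, let $Y_I\subset X$ be the subcomplex in which $I$ is occupied and the other $m=n-|I|$ particles lie on $\partial P$. Since $1\le m\le L-1$, we have $Y_I\simeq S^1$.

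A *numbering* of a point of $Y_I$ is an increasing bijection from the preimage in $\mathbb R$ of its boundary particles to $\mathbb Z$. The numbered points form a connected infinite cyclic cover of $Y_I$, which is therefore the universal cover. So any two numbered points of $Y_I$ are joined by a preferred homotopy class of paths.

Fix a numbered vertex in each $Y_I$, and consider the fundamental groupoid of $X$ on these vertices. A path from $Y_I$ to $Y_J$ with numbered ends is completed by preferred paths to an arrow of this groupoid. In each $Y_I$, let $\tau$ be the arrow given by a constant path whose final numbering is the initial one plus 1. It generates $\pi_1Y_I$.

Suppose $x\in\mathbb Z$ represents a boundary site adjacent to a site of $I$. An *ejection at $x$* is a move taking that interior particle to $x$. Number the initial configuration so that the first particle after $x$ has number 0. Number the final one so that the particle at $x$ has number 0.

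The resulting arrow $[x]$ depends only on $I$ and $x$. Indeed, the other boundary particles lie on a path, so any two such ejections are joined by commutation squares. If the two specified numbers are $a$ and $b$ instead of 0 and 0, the arrow is $\tau^{-a}[x]\tau^b$. Translation by $L$ raises the initial numbers by $m$ and the final numbers by $m+1$. Therefore
$$[x+L]=\tau^m[x]\tau^{-m-1}.\tag{2}$$

Suppose a corner face has boundary sites $x,x+1,x+2$, and its interior site belongs to $I$. If the $m$ boundary particles fit outside this face, a face cell gives
$$[x]=[x+2]\qquad(m\le L-3).\tag{3}$$

### 4.2. The 3×3 board

*Proof of Theorem A(3).* Let $v$ be the central site, with neighbours $0,2,4,6$. Write $\delta$ and $\varepsilon$ for $\tau$ in $Y_\varnothing$ and $Y_v$.

The complex $X$ is obtained from $Y_\varnothing\sqcup Y_v$ by attaching four products
$$\text{bond}\times X_{n-1}(\text{path with 7 sites}),$$
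and then four products
$$\text{face}\times X_{n-1}(\text{path with 5 sites}).$$
Each is attached along the boundary of its first factor. The second factors are nonempty and contractible, since $n\le6$. Up to homotopy we therefore attach four edges $[0],[2],[4],[6]$ and four 2-cells to two circles. By (2) and (3), the 2-cells read
$$[0]=[2],\qquad[2]=[4],\qquad[4]=[6],\qquad[6]=\varepsilon^{n-1}[0]\delta^{-n}.$$

So $X$ is homotopy equivalent to the presentation complex of $\langle\delta,\varepsilon\mid\varepsilon^{n-1}\delta^{-n}\rangle$. This complex is aspherical because its single relator is not a proper power [Ly]. The torus knot complement is aspherical and has the same group.

For $n=2,3$ this group is isomorphic to $B_n$, so the surjection $\rho$ is an isomorphism by the Hopf property. For $n\ge4$ we have $H^2(G;\mathbb F_2)=0$, so $G\not\cong B_n$ by (1). ∎

### 4.3. The 4×3 board

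**Proposition 4.1.** *On the $4\times3$ board, $\rho$ is an isomorphism for $n\le8$, and $|\ker\rho|\le2$ for $n=9$.*

*Proof.* The case $n=1$ is trivial, and $n=2$ follows from §4.2 and Lemma 2.2. Let $3\le n\le9$, and label the sites as follows:
$$\begin{matrix}3&4&5&6\\2&v&w&7\\1&0&9&8\end{matrix}$$

**Step 1: generators.** The subcomplex $vw\times X_{n-1}(\partial P)$ shows that all moves from $v$ to $w$, with unchanged numbering, give the same arrow. It also shows that this arrow intertwines the two arrows $\tau$. We use it to identify the base vertices of $Y_v$ and $Y_w$. Write $\delta,\varepsilon,\eta$ for $\tau$ when there are respectively $0,1,2$ interior particles.

By (3), the ejections from $Y_{vw}$ at $0,2,4$ give a single arrow $\mu$, and those at $5,7,9$ give a single arrow $\nu$. Write $a_x$ for the ejection $[x]$ from $Y_v$ or $Y_w$ to $Y_\varnothing$.

Since $n-1\le8$, there are face cells over the two middle faces. With (2), they give
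$$a_4=a_5,\qquad a_9=a_{10}=\varepsilon^{n-1}a_0\delta^{-n}.\tag{4}$$
Use $\mu$ and $a_4$ to identify the remaining base vertices, so that $\mu=a_4=a_5=1$. Then $G$ is generated by $\delta,\varepsilon,\eta,\nu,a_0,a_2,a_7,a_9$.

**Step 2: relations.** Let $x\in\{0,2,4\}$ and $y\in\{5,7,9\}$. We can eject $v$ at $x$ and $w$ at $y$ simultaneously, with $j$ boundary particles between $x$ and $y$, provided that
$$0\le j\le y-x-1,\qquad0\le n-2-j\le9-(y-x).$$
Ejecting $v$ first gives the arrow $\mu\cdot\varepsilon^{-j-1}a_y\delta^{j+1}$. Ejecting $w$ first gives $\eta^{-j}\nu\varepsilon^j\cdot a_x$. Thus
$$a_y\delta^{j+1}a_x^{-1}=\varepsilon^{j+1}\eta^{-j}\nu\varepsilon^j.\tag{5}$$
The right side depends only on $j$. For each $0\le j\le n-2$, every pair with $y-x=2\lceil j/2\rceil+1$ is allowed, and such a pair exists.

Put $z=a_7$. If $n\le8$, then (3) gives $a_0=a_2=a_7=a_9=1$, so $z=1$.

If $n=9$, compare the pairs $(4,7)$ and $(2,5)$ for $j=1,2$. We obtain
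$$a_2^{-1}=\delta^{-2}z\delta^2=\delta^{-3}z\delta^3.$$
So $z$ commutes with $\delta$, and $a_2=z^{-1}$. Comparing $(4,9)$, $(2,7)$ and $(0,5)$ for $j=3$ now gives $a_9=z^2$ and $a_0=z^{-2}$.

In all cases, (4) and (5) become
$$[z,\delta]=1,\qquad\varepsilon^{n-1}=\delta^nz^4,\tag{6}$$
$$\eta^{-j}\nu=\varepsilon^{-j-1}z^{\lceil j/2\rceil}\delta^{j+1}\varepsilon^{-j}\qquad(0\le j\le n-2).\tag{7}$$
The cases $j=0,1$ of (7) show that $G=\langle\delta,\varepsilon,z\rangle$.

Put $s_i=\delta^i\varepsilon\delta^{-i-1}$, so that $\varepsilon=s_0\delta$ and $\delta s_i\delta^{-1}=s_{i+1}$. Multiply (7) for $j=i-1$ by the inverse of (7) for $j=i$. This gives
$$\eta=\varepsilon^{-i}\,z^{\lfloor i/2\rfloor}s_iz^{-\lceil i/2\rceil}\,\varepsilon^{i+1}\qquad(1\le i\le n-2).$$
Comparing consecutive values of $i$ and using $\varepsilon=s_0\delta$, we get
$$z^{\lfloor i/2\rfloor}s_iz^{-\lceil i/2\rceil}=s_0\,z^{\lceil i/2\rceil-1}s_iz^{-\lfloor i/2\rfloor}\,s_0^{-1}\qquad(2\le i\le n-2).\tag{8}$$

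**Step 3: $z$ is central.** We may assume $n=9$. Put $t_b=z^bs_{2b}z^{-b}$. For $i=2,4,6$, relation (8) says that $t_0^{-1}t_bt_0=z^{-1}t_b$ for $b=1,2,3$. Conjugation by $z\delta^2$ fixes $z$ and sends $t_b$ to $t_{b+1}$. Hence
$$t_a^{-1}t_bt_a=z^{-1}t_b\qquad(1\le b-a\le3).\tag{9}$$

For $1\le a<b\le3$, put $g_{ab}=t_a^{-1}t_b$. Then (9) reads $zg_{ab}=t_bt_a^{-1}$. The automorphism $\psi(g)=t_0^{-1}gt_0$ multiplies $t_1,t_2,t_3$ on the left by $z^{-1}$, so it fixes each $g_{ab}$. Applying it to the last equation gives
$$\psi(z)g_{ab}=z^{-1}t_bt_a^{-1}z=g_{ab}z.$$
Therefore
$$\psi(z)=g_{12}zg_{12}^{-1}=g_{23}zg_{23}^{-1}=g_{13}zg_{13}^{-1}.$$
Since $g_{13}=g_{12}g_{23}$, the element $g_{23}$ commutes with $z$, and so $\psi(z)=z$. Thus $z$ commutes with $s_0=t_0$ as well as with $\delta$, and is central.

**Step 4: the quotient by $z$.** In $G/\langle z\rangle$ we have the relations of Artin's two-generator presentation of $B_n$. We recall why they imply the usual ones.

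By (6), $s_1\cdots s_{n-1}=\delta\varepsilon^{n-1}\delta^{-n}=\delta$. So $s_1,\dots,s_{n-1}$ generate. By (8) and conjugation by $\delta$, the elements $s_i$ and $s_j$ commute for $2\le|i-j|\le n-2$. The equation $\delta s_1=s_2\delta$ then reduces to $s_1s_2s_1=s_2s_1s_2$. Its conjugates by powers of $\delta$ give the other braid relations. Hence there is a surjection $B_n\to G/\langle z\rangle$.

**Step 5: conclusion.** Let $n=9$. Since $z$ is central, (8) gives
$$s_0s_2s_0^{-1}=zs_2,\qquad s_0s_3s_0^{-1}=z^{-1}s_3.$$
So conjugation by $s_0$ multiplies $s_2s_3s_2(s_3s_2s_3)^{-1}$ by $z^2$. By Step 4 this element lies in $\langle z\rangle$, so it is central. Hence $z^2=1$.

In all cases $\rho(z)=1$, because $B_n$ is torsion-free. The composite $B_n\to G/\langle z\rangle\to B_n$ is onto by Lemma 2.1, so it is an isomorphism by the Hopf property. As the first map is onto, the second is injective. Therefore $\ker\rho=\langle z\rangle$. ∎

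## 5. All larger boards

*Proof of Theorem A(1) and A(2).* We induct on the area. Proposition 4.1 and Corollary 3.2 settle the $4\times3$ board. Otherwise $p\ge5$ or $p=q=4$, and the statements hold for the $(p-1)\times q$ board, transposed if necessary. By Lemma 2.1, $\rho$ is onto.

**Case 1: $k\ge q+3$.** By Lemma 2.2, $G$ is a quotient of $B_n((p-1)\times q)$, compatibly with $\rho$. If $k\ge q+4$, that group is $B_n$ and we are done.

If $k=q+3$, that group is $\widetilde B_n$. So $\ker\rho$ is central, and is generated by the commutator of any lifts of any two half-twists about disjoint arcs. Since $n,k\ge4$, there is a configuration in which two disjoint faces each contain exactly two particles. The exchanges around these faces commute in $G$. Hence $\ker\rho=1$.

**Case 2: $3\le k\le q+2$.** Let $G_1$ and $G_2$ be as in Lemma 2.3. Let $G_0\subset G_1\cap G_2$ be the block subgroup with both end columns full. Its block contains
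$$m=n-2q=(p-2)q-k$$
particles. We have $m\ge2$, and $m\ge5$ if $k=3$. By Lemma 2.1,
$$\rho(G_1)=\langle\sigma_1,\dots,\sigma_{n-q-1}\rangle,\qquad\rho(G_2)=\langle\sigma_{q+1},\dots,\sigma_{n-1}\rangle,$$
$$\rho(G_0)=\langle\sigma_{q+1},\dots,\sigma_{n-q-1}\rangle.$$

If $k\ge4$, put $z=1$. If $k=3$, let $z$ be the commutator of lifts of $\sigma_{q+1}$ and $\sigma_{q+3}$ to $G_0$. By induction, $z^2=1$, and for $i=1,2$ the element $z$ is central in $G_i$ and generates $G_i\cap\ker\rho$. By Lemma 2.3, $z$ is central in $G$.

Use bars for images in $\bar G=G/\langle z\rangle$. By Corollary 3.2, it suffices to prove that $\bar G\to B_n$ is injective.

This map is injective on $\bar G_1$ and on $\bar G_2$. For $j\le n-q-1$, let $s_j$ be the unique lift of $\sigma_j$ to $\bar G_1$. For $j\ge q+1$, let $s_j$ be its unique lift to $\bar G_2$. Where both definitions apply they agree, because $\sigma_j$ then has a lift to $\bar G_0$.

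The elements $s_1,\dots,s_{n-1}$ generate $\bar G$. They satisfy every Artin relation whose two generators both lie in $\bar G_1$ or both lie in $\bar G_2$. Since $m\ge2$, the only Artin relations left are
$$[s_i,s_j]=1\qquad(i\le q,\ j\ge n-q).\tag{10}$$

Choose a configuration with full end columns, with $k_1$ holes in column 2, and with $k_2$ holes in column $p-1$, as follows.

- If $k=3$, take $(k_1,k_2)=(1,2)$.
- If $k\ge4$ and $p\ge5$, take $(2,2)$ and put the other $k-4\le q-2$ holes in column 3.
- If $k\ge4$ and $p=q=4$, then $k\le6$. Take $k_1,k_2\in\{2,3\}$ with sum $k$.

Let $M_1\subset G_1$ and $M_2\subset G_2$ be the corresponding block subgroups of the first two and the last two columns. They commute, because the blocks are disjoint.

The last two columns contain at least two holes and at least $q+1$ particles. By Lemma 2.1, $\bar M_2$ contains $s_j$ for all $j\ge n-q$. If $k\ge4$, then in the same way $\bar M_1$ contains $s_1,\dots,s_q$, and (10) follows.

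If $k=3$, the first two columns contain $2q-1$ particles. Let $g\in\bar M_1$ be the move from $(1,1)$ to $(2,1)$. It takes the first of these particles past all the others on one side of the snake. So its braid is $\sigma_1\cdots\sigma_{2q-2}$ or the mirror image $\sigma_1^{-1}\cdots\sigma_{2q-2}^{-1}$, according to the sign convention. Either braid conjugates $\sigma_i$ to $\sigma_{i+1}$ for $i\le2q-3$.

Since $q\le2q-3$ and $\bar G_1$ embeds in $B_n$, each of $s_1,\dots,s_q$ is a conjugate of $s_{q+1}$ by a power of $g$. Now let $j\ge n-q$. The element $s_j\in\bar M_2$ commutes with $g$. It also commutes with $s_{q+1}$, because both lie in $\bar G_2$ and $j-(q+1)\ge m-1\ge2$. This proves (10).

Thus $\sigma_j\mapsto s_j$ defines a surjective section $B_n\to\bar G$, and $\bar G\to B_n$ is an isomorphism. ∎

## 6. Consequences

*Proof of Corollary B.* The fundamental group of the labelled space is $\rho^{-1}(P_n)$. For $(p,q)\ne(3,3)$ and $k\ge4$, this is $P_n$.

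For $(p,q)\ne(3,3)$ and $k=3$, use the Clifford algebra on anticommuting generators $\gamma_1,\dots,\gamma_n$ with $\gamma_i^2=1$. Put $v_i=(\gamma_i-\gamma_{i+1})/\sqrt2$. Then $v_iv_j=-v_jv_i$ for $|i-j|\ge2$, and
$$v_iv_{i+1}v_i=-v_i-v_{i+1}=v_{i+1}v_iv_{i+1}.$$
So $s_i\mapsto v_i$, $z\mapsto-1$ defines a homomorphism $\widetilde B_n\to\mathrm{Pin}(n)$ covering the permutation representation in $O(n)$. It sends $\rho^{-1}(P_n)$ to $\{\pm1\}$ and is nontrivial on $z$. Hence $\rho^{-1}(P_n)\cong P_n\times\mathbb Z/2$. The homology formula follows from $H_1(P_n)\cong\mathbb Z^{\binom n2}$.

On the $3\times3$ board, $\delta$ induces an $n$-cycle and $\varepsilon$ an $(n-1)$-cycle. So $\rho^{-1}(P_n)$ contains the infinite cyclic central subgroup $\langle\delta^n\rangle$. The quotient by this subgroup is a torsion-free subgroup of index $n!$ in $\mathbb Z/n*\mathbb Z/(n-1)$. It is therefore free, of rank
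$$r=1+n!\Big(1-\frac1n-\frac1{n-1}\Big).$$
Hence $\rho^{-1}(P_n)\cong\mathbb Z\times F_r$. The labelled space is aspherical by Theorem A(3), which gives its homotopy type. ∎

*Proof of Corollary C.* The listed spaces are aspherical by [Pl], [AG, Proposition 1.3] and Theorem A(3); for $n=pq$ the space is a point.

Now let $(p,q)\ne(3,3)$, $n>q$ and $k\ge3$. If $k=3$, then $G$ has torsion, so the finite complex $X$ is not aspherical.

If $k\ge4$ and $X$ were aspherical, Theorem A(1) would make $\mathrm C(n,p\times q)\to\mathrm{Conf}_n(\mathbb R^2)$ a homotopy equivalence. This is known to be false for $n>q$ [Pl], and we recall a short argument. Consider the map $\mathrm{Conf}_n(\mathbb R^2)\to(S^1)^{n-1}$ recording the direction from each point to the next. It has a section, obtained by using steps of rapidly decreasing lengths, so it is nonzero on $H_{n-1}$. Its restriction to $\mathrm C(n,p\times q)$ misses the point where all directions are upward, since $n$ squares cannot be stacked in height $q$. So the restriction is zero on $H_{n-1}$. ∎

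*Proof of Theorem D.* For $3\le n\le pq-3$, Theorem A shows that $G$ is nonabelian with abelianization $\mathbb Z$. A presentation with only commutator relators would have exactly one generator, which is impossible.

Let $k=2$. For $q=3$ and $p\le5$, the group is a RAAG by [AG, Examples 2.4]. In all other cases, $P$ has three pairwise disjoint faces $F_1,F_2,F_3$.

With two holes there are no face cells. Exchanging particles and holes identifies $X$ with $X_2(\Gamma)$, where $\Gamma$ is the 1-skeleton of $P$ [AGK]. This complex is two-dimensional and aspherical [Ab], so $G$ does not contain $\mathbb Z^3$.

Let $\alpha_i\in H_1(G;\mathbb Q)$ be the class of one hole going around $F_i$ while the other stays on a site off $F_i$. It does not depend on that site, because the sites off $F_i$ span a connected graph when $p,q\ge3$. Adding the trajectories of the two holes defines a map $H_1(X)\to H_1(\Gamma)$ sending $\alpha_i$ to $[\partial F_i]$. So the three classes are linearly independent. For $i\ne j$, the torus $\partial F_i\times\partial F_j$ shows that $\alpha_i$ and $\alpha_j$ have commuting representatives in $G$.

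Suppose that $G$ is a RAAG. Its standard generators give coordinates on $H_1(G;\mathbb Q)$. Choose three generators such that $\alpha_1,\alpha_2,\alpha_3$ project to a basis of the corresponding $\mathbb Q^3$. Since $G$ does not contain $\mathbb Z^3$, two of these generators do not commute. Killing all the other generators of $G$ retracts it onto the free group on these two.

Commuting elements of a free group lie in a cyclic subgroup. So the projections of $\alpha_1,\alpha_2,\alpha_3$ to the corresponding $\mathbb Q^2$ are pairwise linearly dependent. But they span $\mathbb Q^2$, a contradiction. ∎
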